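\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BL}{\mathrm{BL}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{A short proof of convergence and uniqueness for the SPDE of elastically killed diffusions with common noise}
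\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider correlated diffusions on the half-line which are reflected and elastically killed at the origin. Hambly, Meier and S{\o}jmark showed that the empirical measure of the survivors converges to the unique solution, within a certain regularity class, of an SPDE with a noisy Robin boundary condition. We give a short, self-contained proof of this result. Uniqueness is obtained by testing the tensor square of the difference of two solutions against one explicit kernel, built from the Green function of the Robin Laplacian. The boundary contributes a square with a favourable sign, so no regularity of the solutions is needed and the correlation may equal one. Convergence follows from the law of large numbers, and holds almost surely and uniformly in time.
\end{abstract}

\noindent\textbf{Keywords---} Particle system, common noise, elastic killing, Robin boundary, Green function

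\section{Introduction}

Fix a time horizon $T>0$ and a killing rate $\kappa>0$. For $i\geq1$, let $X^i\geq0$ solve the reflected equation
\begin{equation}\label{eq:particle}
dX^i_t=\mu(t,X^i_t)\,dt+\sigma(t,X^i_t)\Bigl(\rho_t\,dW^0_t+\sqrt{1-\rho_t^2}\,dW^i_t\Bigr)+dL^i_t ,
\end{equation}
where the local time $L^i$ is continuous, starts from zero, and is constant except for increasing on $\{t:X^i_t=0\}$. The Brownian motions $W^0,W^1,\ldots$, the starting points $X^i_0\sim\nu_0$, and a sequence $\chi^i$ of exponential variables with rate $\kappa$ are all independent. Particle $i$ dies at time $\tau^i:=\inf\{t\leq T:L^i_t>\chi^i\}$, with $\inf\emptyset=\infty$, and the survivors are recorded by
\[
\nu^N_t:=\frac1N\sum_{i=1}^N\one_{t<\tau^i}\,\delta_{X^i_t}.
\]

This system was studied by Hambly, Meier and S{\o}jmark \cite{HMS}, with credit portfolios in mind. Their main result \cite[Theorems 2.4 and 2.5]{HMS} says that $\nu^N$ converges to the unique solution, in a regularity class $\Lambda$, of an SPDE driven by $W^0$ whose test functions satisfy $\phi'(0)=\kappa\phi(0)$. For convergence, they prove tightness and identify the limit points by a martingale argument. For uniqueness, they smooth the solutions with the elastic heat kernel and estimate them in $H^{-1}$. The smoothing produces commutators and boundary terms, which are controlled by lemmas adapted from \cite{HL}, by a relaxed form of the boundary condition, and by the decay estimates that define $\Lambda$.

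\subsection{Summary of results}

We reprove both theorems (Theorems \ref{thm:limit} and \ref{thm:unique}) without using any result of \cite{HMS} or \cite{HL}. Firstly, we reduce uniqueness to a pointwise calculation with one explicit function (Lemma \ref{lem:kernel}) and Gronwall's lemma. This works for all sub-probability solutions, whether or not they lie in $\Lambda$. Secondly, we write down the limit and apply the law of large numbers, so there is no tightness argument. Thirdly, we verify each of the three estimates in the definition of $\Lambda$ by one application of It\^o's formula. These estimates are included only because they form part of the statement in \cite{HMS}.

We do not revisit the other results of \cite{HMS}, which concern the density at all times, the limits $\kappa\to0,\infty$, and measure-dependent drifts.

\subsection{Building the elastic boundary into a kernel}

Here we explain informally why the uniqueness proof is short. Let $\Delta$ be the difference of two solutions. If $K(x,y)$ satisfies the Robin condition in each variable, then $\E\iint K\,d\Delta_t\,d\Delta_t$ evolves according to the generator of two particles, with no boundary terms. We would like $K$ to be the Green function $\kappa^{-1}+x\wedge y$ of the Robin Laplacian, but this has a kink on the diagonal. We remove the kink by subtracting the resolvent kernel at $\lambda^2$, for large $\lambda$. The result is $C^2$, and its second derivatives are combinations of
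\[
e^{-\lambda|x-y|}\qquad\text{and}\qquad e^{-\lambda(x+y)}=e^{-\lambda x}e^{-\lambda y}.
\]
The second function is the image term created by the boundary. Both functions are positive definite, and both enter with a negative sign, so they can be discarded. The Gaussian image term $e^{-(x+y)^2/2\varepsilon}$ in the heat kernel is not positive definite. In \cite{HMS} it is treated as an error, and this is where the decay of mass near the origin is used.

\subsection{Literature on uniqueness for measure-valued SPDEs}

Energy estimates for mollified measure-valued solutions were used on the whole space by Kurtz and Xiong \cite{KX}, and with an absorbing boundary by Bush et al.\ \cite{Bush}. Hambly and Ledger \cite{HL} moved the estimates to $H^{-1}$. Mollified energy estimates remain the method in recent work on related models \cite{FS,HPRS}. For the elastic problem with common noise, we know of no proof other than that of \cite{HMS}.

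Several of our ingredients are borrowed. Our norm \eqref{eq:norm} is the quantity to which \cite{HMS} apply Gronwall's lemma in mollified form. Resolvents in $H^{-1}$ uniqueness proofs go back to Brezis and Crandall \cite{BC}; see \cite{BRR} for an $H^{-1}$ argument for a stochastic Fokker--Planck equation on the line. The equation for the expected product of two solutions is used in filtering by Lucic and Heunis \cite{LH}. We treat the variable volatility as in Yamada and Watanabe \cite{YW}. Representing the limit as a conditional law is standard \cite{KX,Bush}, and in \cite[Section 7]{HMS} it is deduced from uniqueness. The decomposition \eqref{eq:split} is due to Ledger \cite{Ledger}, and homogeneous test functions at a corner are familiar from \cite{VW}. What we add is the observation that, with the Robin resolvent, the boundary term has a sign.

\section{The limit SPDE and the main theorems}

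We work under the following conditions, which are implied by those of \cite{HMS}.

\begin{assumption}[Initial condition]\label{ass:init}
The probability measure $\nu_0$ on $[0,\infty)$ satisfies $\int e^{\alpha x}\nu_0(dx)<\infty$ for all $\alpha>0$.
\end{assumption}

\begin{assumption}[Coefficients]\label{ass:coef}
The coefficients are Borel and $0\leq\rho_t\leq1$. For some $C_0\geq1$ and all $t$, the functions $\mu_t:=\mu(t,\cdot)$ and $\sigma_t:=\sigma(t,\cdot)$ are $C_0$-Lipschitz, with $|\mu_t|\leq C_0$ and $C_0^{-1}\leq\sigma_t\leq C_0$.
\end{assumption}

Write $A_t\phi:=\mu_t\phi'+\frac12\sigma_t^2\phi''$ and $\langle\zeta,\phi\rangle:=\int\phi\,d\zeta$. Let $\mathcal S$ be the Schwartz space, $D_{\mathcal S'}$ the space of c\`adl\`ag paths $[0,T]\to\mathcal S'$ with the M1 topology of \cite{Ledger}, and $C_\R$ the space of continuous paths with the uniform norm. Filtrations are augmented in the usual way. The letter $C$ denotes constants that depend only on $T$, $\kappa$, $\nu_0$ and the coefficients.

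A \emph{solution} is a pair $(\nu,W^0)$ on a filtered probability space, where $W^0$ is a Brownian motion and $\nu$ is an adapted process with paths in $D_{\mathcal S'}$ and values in the sub-probability measures on $[0,\infty)$, such that
\begin{equation}\label{eq:SPDE}
\langle\nu_t,\phi\rangle=\langle\nu_0,\phi\rangle+\int_0^t\langle\nu_s,A_s\phi\rangle\,ds+\int_0^t\rho_s\langle\nu_s,\sigma_s\phi'\rangle\,dW^0_s,\qquad t\in[0,T],
\end{equation}
almost surely, for each $\phi$ in $\mathcal C^{E,\kappa}_0:=\{\phi\in\mathcal S:\phi'(0)=\kappa\phi(0)\}$. The other terms in \eqref{eq:SPDE} are defined pathwise, so they select versions of the stochastic integrals for which the equation holds for all $\phi$ at once.

\begin{defn}[The class $\Lambda$ of \cite{HMS}]\label{def:Lambda}
A process $\nu$ with paths in $D_{\mathcal S'}$ belongs to $\Lambda$ if
\begin{enumerate}
\item each $\nu_t$ is a sub-probability measure on $[0,\infty)$;
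\item $\E\int_0^T\nu_t(r,\infty)\,dt=o(e^{-\alpha r})$ as $r\to\infty$, for all $\alpha>0$;
\item $\E\int_0^T\nu_t(0,\varepsilon)^2\,dt=O(\varepsilon^{1+\gamma})$ as $\varepsilon\to0$, for some $\gamma>0$;
\item $\E\int_0^T\nu_t(a,b)\,dt\leq c\,(b-a)^\delta$ for all $0<a<b$, for some $c>0$ and $\delta\in(0,1)$.
\end{enumerate}
\end{defn}

\subsection{Convergence and well-posedness}

Let $\|\zeta\|_\BL$ be the supremum of $|\langle\zeta,\phi\rangle|$ over $1$-Lipschitz functions with $|\phi|\leq1$.

\begin{theorem}[Functional limit theorem]\label{thm:limit}
Under Assumptions \ref{ass:init} and \ref{ass:coef}, there is a measurable map $\Psi:C_\R\to D_{\mathcal S'}$ such that $\bar\nu:=\Psi(W^0)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The pair $(\bar\nu,W^0)$ solves \eqref{eq:SPDE} in the filtration generated by $W^0$.
\item Almost surely, $\sup_{t\leq T}\|\nu^N_t-\bar\nu_t\|_\BL\to0$. Moreover, $(\nu^N,W^0)\to(\bar\nu,W^0)$ almost surely and in law on $D_{\mathcal S'}\times C_\R$, and every limit point in law is a copy of $(\bar\nu,W^0)$.
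\item If $\sup_t\rho_t<1$, then $\bar\nu\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Under the same assumptions, every solution $(\nu,W^0)$ of \eqref{eq:SPDE} satisfies $\nu=\Psi(W^0)$ almost surely. In particular, two solutions with the same Brownian motion agree at all times almost surely, and any two solutions $(\nu,W^0)$ and $(\tilde\nu,\tilde W^0)$ have the same law.
\end{theorem}

These statements contain \cite[Theorems 2.4 and 2.5]{HMS}. The hypothesis on the correlation is written there as $0\leq\rho_t<1$, and it is used uniformly in $t$ in the choice of the parameter $\eta$ in \cite[Section 5.2]{HMS}. We need it only for Definition \ref{def:Lambda}(iii), and we show in Section \ref{sec:reg} that this property can fail without the uniformity.

\section{Probabilistic estimates for one and two particles}\label{sec:est}

In each proof below we apply It\^o's formula to a function whose normal derivative vanishes on the boundary, so that the local times drop out.

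\begin{lemma}[Tails]\label{lem:tail}
For all $\alpha>0$, we have $\sup_{t\leq T}\E[e^{\alpha X^1_t}]<\infty$.
\end{lemma}

\begin{proof}
The function $f(x)=\cosh(\alpha x)$ has $f'(0)=0$ and $A_tf\leq cf$, where $c=C_0\alpha+C_0^2\alpha^2/2$. Hence $e^{-ct}f(X^1_t)$ is a non-negative local supermartingale, and $\E[f(X^1_t)]\leq e^{cT}\langle\nu_0,f\rangle<\infty$.
\end{proof}

\begin{lemma}[Occupation of an interval]\label{lem:occ}
For $0<a<b$, we have $\int_0^T\P(a<X^1_t<b)\,dt\leq C(b-a)$.
\end{lemma}

\begin{proof}
Take $f\in C^2$ with $f(0)=f'(0)=0$, $f''\geq\one_{(a,b)}$ and $\int_0^\infty f''\leq2(b-a)$. Then $0\leq f'\leq2(b-a)$, and It\^o's formula gives
\begin{align*}
\frac1{2C_0^2}\int_0^T\P(a<X^1_t<b)\,dt&\leq\E[f(X^1_T)]-\E\int_0^T(\mu_tf')(X^1_t)\,dt\\
&\leq2(b-a)\bigl(\E[X^1_T]+C_0T\bigr).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Two particles near the boundary]\label{lem:corner}
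If $\sup_t\rho_t<1$, then there is $\gamma>0$ such that $\int_0^T\P(X^1_t<\varepsilon,\,X^2_t<\varepsilon)\,dt\leq C\varepsilon^{1+\gamma}$ for all $\varepsilon\in(0,1]$.
\end{lemma}

\begin{proof}
The process $Z=(X^1,X^2)$ has a drift $b_t$ with $|b_t|\leq2C_0$. Writing $s_i=\sigma_t(X^i_t)$, its diffusion matrix $a_t$ is given by
\[
z\cdot a_tz=\rho_t^2(s_1z_1+s_2z_2)^2+(1-\rho_t^2)(s_1^2z_1^2+s_2^2z_2^2).
\]
Its eigenvalues $a_t^-\leq a_t^+$ therefore lie in $[c_0,2C_0^2]$, where $c_0=(1-\sup_t\rho_t^2)C_0^{-2}$. Set $\gamma=c_0/(4C_0^2)$ and $R_t=(\varepsilon^2+|Z_t|^2)^{1/2}$. Since $X^i_t\,dL^i_t=0$, the process $R^{1-\gamma}$ is the sum of a martingale with bounded integrands and the time integral of
\[
(1-\gamma)R_t^{-1-\gamma}\Bigl(b_t\cdot Z_t+\frac12\Bigl[\operatorname{tr}a_t-(1+\gamma)\frac{Z_t\cdot a_tZ_t}{R_t^2}\Bigr]\Bigr).
\]
The square bracket is at least $a^-_t-\gamma a^+_t\geq c_0/2$. So the whole expression is at least
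\[
(1-\gamma)R_t^{-1-\gamma}(c_0/4-2C_0R_t)\geq c_1R_t^{-1-\gamma}-C,\qquad c_1:=(1-\gamma)c_0/8,
\]
as we see by separating the cases $R_t\leq c_0/(16C_0)$ and $R_t>c_0/(16C_0)$. Taking expectations and using Lemma \ref{lem:tail}, we get $\E\int_0^TR_t^{-1-\gamma}dt\leq C$, uniformly in $\varepsilon\leq1$. It remains to note that $R_t\leq\sqrt3\,\varepsilon$ when both particles are below $\varepsilon$.
\end{proof}

\section{Convergence of the empirical measures}

In this section we prove Theorem \ref{thm:limit}. We use two facts about $D_{\mathcal S'}$. Its Borel $\sigma$-field is generated by the maps $\zeta\mapsto\langle\zeta_t,\phi\rangle$. It is also completely regular and its Borel probability measures are Radon, so that limits in law are unique \cite[Proposition 2.7 and the proof of Theorem 3.2]{Ledger}.

\subsection{Evolution equation for the conditional law}

As the coefficients are Lipschitz, \eqref{eq:particle} has a unique strong solution \cite{Tanaka}. Thus $(X^i,L^i)=\Phi(X^i_0,W^i,W^0)$ for a measurable map $\Phi$ that does not depend on $i$. We may take its values to be pairs $(x,\ell)$ of continuous paths with $x\geq0$, $\ell_0=0$, and $\ell$ non-decreasing and constant off $\{x=0\}$. For $w\in C_\R$, set $(X^{i,w},L^{i,w}):=\Phi(X^i_0,W^i,w)$ and define sub-probability measures $\Psi_t(w)$ by
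\[
\langle\Psi_t(w),\phi\rangle:=\E\bigl[e^{-\kappa L^{1,w}_t}\phi(X^{1,w}_t)\bigr].
\]
By dominated convergence, $t\mapsto\Psi_t(w)$ is continuous for $\|\cdot\|_\BL$. The topology of $\mathcal S'$ is given by the seminorms $|\zeta|_B:=\sup_{\phi\in B}|\langle\zeta,\phi\rangle|$, for bounded $B\subset\mathcal S$, and each is at most a multiple of $\|\zeta\|_\BL$. Hence $\Psi$ is a measurable map into the continuous paths in $D_{\mathcal S'}$, and $\bar\nu=\Psi(W^0)$ satisfies
\begin{equation}\label{eq:cond}
\langle\bar\nu_t,\phi\rangle=\E\bigl[e^{-\kappa L^1_t}\phi(X^1_t)\,\big|\,W^0\bigr].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:limit}(a)]
The increments of $W^0$ after time $t$ are independent of $X_0^1$ and the paths of $W^0,W^1$ up to $t$, so $\bar\nu$ is adapted to the filtration of $W^0$. For $\phi\in\mathcal C^{E,\kappa}_0$, the local time term in It\^o's formula for $e^{-\kappa L^1_t}\phi(X^1_t)$ is $e^{-\kappa L^1_t}(\phi'(0)-\kappa\phi(0))\,dL^1_t=0$. Therefore
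\[
d\bigl(e^{-\kappa L^1_t}\phi(X^1_t)\bigr)=e^{-\kappa L^1_t}\Bigl[A_t\phi(X^1_t)\,dt+(\sigma_t\phi')(X^1_t)\Bigl(\rho_t\,dW^0_t+\sqrt{1-\rho_t^2}\,dW^1_t\Bigr)\Bigr].
\]
For bounded progressively measurable $H$, we have
\[
\E\Bigl[\int_0^tH_s\,dW^1_s\,\Big|\,W^0\Bigr]=0,\qquad\E\Bigl[\int_0^tH_s\,dW^0_s\,\Big|\,W^0\Bigr]=\int_0^t\E[H_s\,|\,W^0]\,dW^0_s .
\]
Indeed, these identities are clear for elementary $H$ and extend by the It\^o isometry. Conditioning on $W^0$ now gives \eqref{eq:SPDE} for each $t$, and then for all $t$ by continuity.
\end{proof}

\subsection{The law of large numbers}

We use Varadarajan's theorem in the following form: the empirical measures of an i.i.d.\ sequence in a separable metric space converge almost surely to the common law in the norm $\|\cdot\|_\BL$ \cite[Theorems 11.3.3 and 11.4.1]{Dudley}.

\begin{proof}[Proof of Theorem \ref{thm:limit}(b)]
Freeze $W^0=w$ and drop $w$ from the notation, so that the triples $(X^i,L^i,\tau^i)$ are i.i.d. Let $Y^i:=X^i_{\cdot\wedge\tau^i}\in C_\R$. A finite $\tau^i$ is a point of increase of $L^i$, so $X^i_{\tau^i}=0$ and
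\begin{equation}\label{eq:split}
\one_{t<\tau^i}\,\phi(X^i_t)=\phi(Y^i_t)-\phi(0)\one_{\tau^i\leq t}.
\end{equation}
The left-hand side has mean $\langle\Psi_t(w),\phi\rangle$, because $\P(t<\tau^i\,|\,X^i,L^i)=e^{-\kappa L^i_t}$. If $\phi$ is $1$-Lipschitz and bounded by $1$, then so is $y\mapsto\phi(y_t)$ on $C_\R$. Hence
\[
\sup_{t\leq T}\|\nu^N_t-\Psi_t(w)\|_\BL\leq\Bigl\|\frac1N\sum_{i=1}^N\delta_{Y^i}-\mathrm{Law}(Y^1)\Bigr\|_\BL+\sup_{t\leq T}\Bigl|\frac1N\sum_{i=1}^N\one_{\tau^i\leq t}-\P(\tau^1\leq t)\Bigr| .
\]
Both terms tend to zero almost surely, by the theorems of Varadarajan and Glivenko--Cantelli. Integrating over $w$ gives the first claim.

The M1 topology is generated by pseudometrics $d_B$, each defined as the infimum of the uniform distance, measured in space by $|\cdot|_B$, between parametrisations of the two completed graphs \cite[Section 2]{Ledger}. If $(z,\theta)$ parametrises the completed graph of $\nu^N$, then $(\bar\nu\circ\theta,\theta)$ parametrises that of the continuous path $\bar\nu$. By convexity of $|\cdot|_B$, it follows that $d_B(\nu^N,\bar\nu)\leq\sup_t|\nu^N_t-\bar\nu_t|_B\to0$, for all $B$ at once. So $(\nu^N,W^0)$ converges almost surely, and hence in law. The last claim is the uniqueness of limits in law.
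\end{proof}

\subsection{Regularity of the limit}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:limit}(c)]
Property (i) holds by construction. By \eqref{eq:cond} and the conditional independence of the particles given $W^0$, every Borel set $S$ satisfies
\[
\E[\bar\nu_t(S)]\leq\P(X^1_t\in S),\qquad\E[\bar\nu_t(S)^2]\leq\P(X^1_t\in S,\,X^2_t\in S).
\]
Now (ii) follows from Markov's inequality and Lemma \ref{lem:tail} with exponent $2\alpha$, and (iii) follows from Lemma \ref{lem:corner}. By Lemma \ref{lem:occ}, the left-hand side of (iv) is at most $\min\{T,C(b-a)\}\leq(CT)^{1/2}(b-a)^{1/2}$.
\end{proof}

\begin{remark}
The following example, which is not used elsewhere, shows that the pointwise bound $\rho_t<1$ does not suffice for (iii). Take $\mu=0$, $\sigma=1$ and intervals $I_n=[t_n,t_{n+1})$ with $0=t_1<t_2<\cdots\uparrow T$. We choose a constant value $r_n$ for $\rho$ on each $I_n$ in turn. Put
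\[
J_n(\varepsilon):=\E\int_{I_n}\bar\nu_t(0,\varepsilon)^2\,dt=\E\int_{I_n}e^{-\kappa(L^1_t+L^2_t)}\one_{X^1_t,X^2_t\in(0,\varepsilon)}\,dt .
\]
Suppose first that $r_n=1$. With positive probability, the upper particle hits zero during $I_n$, after which the two particles coincide and gain local time. Since $\varepsilon^{-1}\int_0^t\one_{(0,\varepsilon)}(X^1_s)\,ds\to2L^1_t$, Fatou's lemma gives $\liminf_{\varepsilon\to0}J_n(\varepsilon)/\varepsilon>0$. So we can fix $\varepsilon_n<1/n$ with $J_n(\varepsilon_n)>\varepsilon_n^{1+1/n}$. By Fatou's lemma and the continuity of the Skorokhod map, $J_n(\varepsilon_n)$ is lower semicontinuous in $r_n$, so the same inequality holds for some $r_n<1$. With these values, (iii) fails for every $\gamma>0$.
\end{remark}

\section{Uniqueness of solutions}\label{sec:unique}

For a finite signed measure $\zeta$ on $[0,\infty)$ with finite first moment, write $K[\zeta]:=\iint K(x,y)\,\zeta(dx)\zeta(dy)$. If $f$ is Lipschitz, then $f(x\wedge y)=f(0)+\int_0^\infty f'(z)\one_{x>z}\one_{y>z}\,dz$, and so
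\begin{equation}\label{eq:min}
\iint f(x\wedge y)\,\zeta(dx)\zeta(dy)=f(0)\,\zeta([0,\infty))^2+\int_0^\infty f'(z)\,\zeta((z,\infty))^2\,dz .
\end{equation}
In particular, $G(x,y):=\kappa^{-1}+x\wedge y$ defines a norm by
\begin{equation}\label{eq:norm}
\|\zeta\|^2:=G[\zeta]=\kappa^{-1}\zeta([0,\infty))^2+\int_0^\infty\zeta((z,\infty))^2\,dz .
\end{equation}
For $\lambda\geq\kappa$, we approximate $G$ by
\begin{equation}\label{eq:K}
K_\lambda:=G-\frac{p_\lambda+q_\lambda}{\lambda^2},\qquad p_\lambda:=\frac\lambda2e^{-\lambda|x-y|},\qquad q_\lambda:=\frac\lambda2\,\frac{\lambda-\kappa}{\lambda+\kappa}\,e^{-\lambda(x+y)} .
\end{equation}
Note that $0\leq q_\lambda\leq p_\lambda$ and $|K_\lambda-G|\leq1/\lambda$. Moreover, for every $\zeta$,
\begin{equation}\label{eq:pd}
p_\lambda[\zeta]=\frac1{2\pi}\int_\R\frac{\lambda^2|\langle\zeta,e^{i\xi x}\rangle|^2}{\lambda^2+\xi^2}\,d\xi\geq0,\qquad q_\lambda[\zeta]=\frac\lambda2\,\frac{\lambda-\kappa}{\lambda+\kappa}\,\langle\zeta,e^{-\lambda x}\rangle^2\geq0 .
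\end{equation}

\subsection{The two-particle generator}

Define
\[
\mathcal L_t:=\mu_t(x)\partial_x+\mu_t(y)\partial_y+\tfrac12\sigma_t(x)^2\partial_{xx}+\tfrac12\sigma_t(y)^2\partial_{yy}+\rho_t^2\sigma_t(x)\sigma_t(y)\partial_{xy}.
\]
We first check that $K_\lambda$ is an admissible test function for the tensor square of a solution. The reason is that it is a mixture of products of the Robin eigenfunctions $e_\xi(x):=\cos\xi x+\kappa\xi^{-1}\sin\xi x$. Precisely, a residue calculation (Lemma \ref{lem:spectral}) gives
\begin{equation}\label{eq:spectral}
K_\lambda(x,y)=\int_\R e_\xi(x)e_\xi(y)\,m_\lambda(d\xi),\qquad m_\lambda(d\xi):=\frac{\lambda^2\,d\xi}{\pi(\xi^2+\kappa^2)(\xi^2+\lambda^2)} .
\end{equation}
We have $|e_\xi(x)|\leq1+\kappa x$ and $|e_\xi'|+|e_\xi''|\leq C(1+\xi^2)$, and $1+\xi^2$ is $m_\lambda$-integrable. So $K_\lambda$ is $C^2$ on $[0,\infty)^2$, and \eqref{eq:spectral} may be differentiated twice under the integral.

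\begin{lemma}[Second moment equation]\label{lem:moment}
Let $\Delta$ be a solution of \eqref{eq:SPDE}, or the difference of two solutions with the same Brownian motion and filtration. Then $\sup_{t\leq T}\E\langle|\Delta_t|,1+x\rangle<\infty$ and
\[
\E K_\lambda[\Delta_t]=K_\lambda[\Delta_0]+\int_0^t\E\,(\mathcal L_sK_\lambda)[\Delta_s]\,ds .
\]
\end{lemma}

\begin{proof}
Let $h_n(x)=h(x/n)$, where $h\in C_c^\infty(\R)$, $0\leq h\leq1$, and $h=1$ near $0$. The functions $(1+\kappa x)h_n$ lie in $\mathcal C^{E,\kappa}_0$, and their first and second derivatives are bounded uniformly in $n$. Taking expectations in \eqref{eq:SPDE} and using Fatou's lemma, any solution $\nu$ has $\E\langle\nu_t,1+\kappa x\rangle\leq\langle\nu_0,1+\kappa x\rangle+CT$. This proves the first claim.

For $\xi\neq0$, the functions $h_ne_\xi$ also lie in $\mathcal C^{E,\kappa}_0$. They converge to $e_\xi$ boundedly and pointwise, together with their first two derivatives, so \eqref{eq:SPDE} holds for $\phi=e_\xi$. By It\^o's formula,
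\begin{align*}
\E\langle\Delta_t,e_\xi\rangle^2-\langle\Delta_0,e_\xi\rangle^2&=\int_0^t\E\bigl[2\langle\Delta_s,e_\xi\rangle\langle\Delta_s,A_se_\xi\rangle+\rho_s^2\langle\Delta_s,\sigma_se_\xi'\rangle^2\bigr]ds\\
&=\int_0^t\E\,\bigl(\mathcal L_s(e_\xi\otimes e_\xi)\bigr)[\Delta_s]\,ds .
\end{align*}
Now integrate against $m_\lambda(d\xi)$ and use \eqref{eq:spectral}. The first claim justifies exchanging the integrals, since $\langle\Delta_t,e_\xi\rangle^2\geq0$ and $|\mathcal L_s(e_\xi\otimes e_\xi)|\leq C(1+\xi^2)(1+x+y)$.
\end{proof}

The next calculation is the heart of the proof.

\begin{lemma}[Kernel inequality]\label{lem:kernel}
Let $\lambda\geq\max\{\kappa,2C_0^3\}$, and let $\zeta$ have finite first moment and total variation at most $2$. Then, with $C$ independent of $\lambda$, $t$ and $\zeta$,
\[
(\mathcal L_tK_\lambda)[\zeta]\leq C\|\zeta\|^2-(1-\rho_t^2)\,p_\lambda[\sigma_t\zeta]+C/\lambda .
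\]
\end{lemma}

\begin{proof}
We drop the subscripts $t$ and $\lambda$, and write $\mu_x=\mu_t(x)$ and $\sigma_x=\sigma_t(x)$. For $x<y$, differentiating \eqref{eq:K} gives
\[
\partial_xK=1-\frac{p-q}\lambda,\qquad\partial_yK=\frac{p+q}\lambda,\qquad\partial_{xx}K=\partial_{yy}K=-p-q,\qquad\partial_{xy}K=p-q .
\]
Put $\beta:=2\mu_0/\sigma_0^2$, with the coefficients evaluated at the point $x=0$, so that $|\beta|\leq2C_0^3\leq\lambda$. Using $\frac12(\sigma_x^2+\sigma_y^2)=\sigma_x\sigma_y+\frac12(\sigma_x-\sigma_y)^2$, we find
\begin{equation}\label{eq:key}
\mathcal LK=\mu_{x\wedge y}-\sigma_x\sigma_y\Bigl[(1-\rho^2)\,p+\Bigl(1+\rho^2-\frac\beta\lambda\Bigr)q\Bigr]+\mathcal E ,
\end{equation}
where
\[
\mathcal E=-\tfrac12(\sigma_x-\sigma_y)^2(p+q)+(\mu_y-\mu_x)\frac p\lambda+(\mu_x+\mu_y-\beta\sigma_x\sigma_y)\frac q\lambda .
\]
The function $\mu_x+\mu_y-\beta\sigma_x\sigma_y$ is Lipschitz and vanishes at $(0,0)$. Hence
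\[
|\mathcal E|\leq C\Bigl(\lambda|x-y|^2e^{-\lambda|x-y|}+|x-y|e^{-\lambda|x-y|}+(x+y)e^{-\lambda(x+y)}\Bigr)\leq\frac C\lambda .
\]
By symmetry and continuity, \eqref{eq:key} holds on all of $[0,\infty)^2$ with an error $|\mathcal E|\leq C/\lambda$.

Integrate \eqref{eq:key} against $\zeta\otimes\zeta$. By \eqref{eq:min} and \eqref{eq:norm}, the first term contributes at most $C_0\max\{\kappa,1\}\|\zeta\|^2$. The term in $q$ contributes $-(1+\rho^2-\beta/\lambda)\,q[\sigma\zeta]$, which is at most $0$ by \eqref{eq:pd}. The result follows.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(\nu,W^0)$ be a solution. By Theorem \ref{thm:limit}(a), $(\Psi(W^0),W^0)$ is a solution in the filtration generated by $W^0$, and therefore also in the given one. Let $\Delta:=\nu-\Psi(W^0)$, so that $\Delta_0=0$. Lemmas \ref{lem:moment} and \ref{lem:kernel}, with $p_\lambda[\sigma_s\Delta_s]\geq0$ and $|K_\lambda-G|\leq1/\lambda$, give
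\[
\E\|\Delta_t\|^2\leq\E K_\lambda[\Delta_t]+\frac4\lambda\leq C\int_0^t\E\|\Delta_s\|^2\,ds+\frac C\lambda .
\]
The function $t\mapsto\E\|\Delta_t\|^2$ is bounded, by Lemma \ref{lem:moment} and $G(x,y)\leq\kappa^{-1}+x$. Letting $\lambda\to\infty$ and applying Gronwall's lemma, we obtain $\E\|\Delta_t\|^2=0$. By \eqref{eq:norm}, the total mass and the right-continuous tail function of $\Delta_t$ vanish, so $\Delta_t=0$ almost surely for each $t$. Right-continuity in time extends this to all $t$ at once. Pathwise uniqueness and uniqueness in law follow, since $\Psi$ does not depend on the solution.
\end{proof}

\begin{remark}
The term we discarded gives the time-integrated $L^2$ bound of \cite[Theorem 2.6]{HMS}. Suppose $\sup_t\rho_t<1$ and apply the two lemmas to $\Delta=\nu$. Since $K_\lambda[\nu_T]\geq0$ and $p_\lambda[\sigma_t\nu_t]\geq C_0^{-2}p_\lambda[\nu_t]$, we get $\E\int_0^Tp_\lambda[\nu_t]\,dt\leq C$ for all large $\lambda$. By \eqref{eq:pd}, monotone convergence and Plancherel's theorem, $\nu_t$ has a density $V_t$ for almost every $(\omega,t)$, and $\E\int_0^T\|V_t\|_{L^2}^2\,dt<\infty$.
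\end{remark}

\appendix
\section{Appendix: Expansion of the Robin Green function}

The following is the classical eigenfunction expansion for the Robin Laplacian on the half-line. We include the calculation for completeness.

\begin{lemma}\label{lem:spectral}
The identity \eqref{eq:spectral} holds for all $x,y\geq0$ and $\lambda\geq\kappa$.
\end{lemma}

\begin{proof}
Since $\xi e_\xi(x)=\operatorname{Re}[(\xi-i\kappa)e^{i\xi x}]$, we have
\[
\frac{\xi^2e_\xi(x)e_\xi(y)}{\xi^2+\kappa^2}=\frac12\operatorname{Re}\Bigl[e^{i\xi|x-y|}+\frac{\xi-i\kappa}{\xi+i\kappa}\,e^{i\xi(x+y)}\Bigr].
\]
The bracket is bounded and holomorphic in $\xi$ on the closed upper half-plane. For $a>0$, taking the residue at $\xi=ia$ therefore gives
\[
\frac1\pi\int_\R\frac{e_\xi(x)e_\xi(y)}{\xi^2+\kappa^2}\,\frac{\xi^2}{\xi^2+a^2}\,d\xi=\frac1{2a}\Bigl(e^{-a|x-y|}+\frac{a-\kappa}{a+\kappa}\,e^{-a(x+y)}\Bigr).
\]
For $a=\lambda$, the right-hand side is $\lambda^{-2}(p_\lambda+q_\lambda)$. As $a\downarrow0$, it tends to $\kappa^{-1}+\frac12(x+y-|x-y|)=G(x,y)$. On the left we may pass to the limit by dominated convergence, since $|e_\xi(x)|\leq1+\kappa x$. Subtracting the identity at $a=\lambda$ from this limit gives \eqref{eq:spectral}.
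\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BRR} V.~Barbu, M.~R\"ockner and F.~Russo. A stochastic Fokker--Planck equation and double probabilistic representation for the stochastic porous media type equation. arXiv:1404.5120, 2014.
\bibitem{BC} H.~Brezis and M.~G.~Crandall. Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$. \emph{J. Math. Pures Appl.} 58 (1979), 153--163.
\bibitem{Bush} N.~Bush, B.~Hambly, H.~Haworth, L.~Jin and C.~Reisinger. Stochastic evolution equations in portfolio credit modelling. \emph{SIAM J. Financial Math.} 2 (2011), 627--664.
\bibitem{Dudley} R.~M.~Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.
\bibitem{FS} E.~Fausti and A.~S{\o}jmark. A free boundary problem for the mean-field limit of diffusing particles with nonlinear boundary reactivity. arXiv:2604.12797, 2026.
\bibitem{HL} B.~Hambly and S.~Ledger. A stochastic McKean--Vlasov equation for absorbing diffusions on the half-line. \emph{Ann. Appl. Probab.} 27 (2017), 2698--2752.
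\bibitem{HMS} B.~Hambly, J.~Meier and A.~S{\o}jmark. An SPDE with Robin-type boundary for a system of elastically killed diffusions on the positive half-line. arXiv:2210.09740, 2022.
\bibitem{HPRS} B.~Hambly, A.~Petronilia, C.~Reisinger and A.~S{\o}jmark. A stochastic Fokker--Planck equation for the mean-field limit of a population of noisy integrate-and-fire neurons. arXiv:2607.11685, 2026.
\bibitem{KX} T.~G.~Kurtz and J.~Xiong. Particle representations for a class of nonlinear SPDEs. \emph{Stochastic Process. Appl.} 83 (1999), 103--126.
\bibitem{Ledger} S.~Ledger. Skorokhod's M1 topology for distribution-valued processes. \emph{Electron. Commun. Probab.} 21 (2016), no.~34.
\bibitem{LH} V.~M.~Lucic and A.~J.~Heunis. On uniqueness of solutions for the stochastic differential equations of nonlinear filtering. \emph{Ann. Appl. Probab.} 11 (2001), 182--209.
\bibitem{Tanaka} H.~Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.} 9 (1979), 163--177.
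\bibitem{VW} S.~R.~S.~Varadhan and R.~J.~Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} 38 (1985), 405--443.
\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
\end{thebibliography}

\end{document}
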